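\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{M^*}
\newcommand{\last}{\operatorname{last}}
\newcommand{\curv}{\operatorname{curv}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Submodular Matching in a Stream:\\ One Edge per Vertex Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarti and Kale proved that a matching maximizing a monotone submodular
function can be approximated within a factor of $7.75$ in one pass over a graph
stream, with $O(n)$ edges in memory. We give a short, self-contained proof of
this theorem, with the ratio improved to $7.5$. Our algorithm accepts an edge if
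it outweighs all of its previously accepted neighbors together, and each vertex
remembers only its latest accepted edge. The analysis consists of a telescoping
sum and a double count. It uses no local-ratio or primal-dual machinery, and the
space bound needs no argument. The same telescoping sum also gives a short proof
of their multi-pass $(3+\eps)$-approximation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Matchings have long served as a test case for algorithms that read a graph edge
by edge and can keep only a small part of it. Chakrabarti and Kale~\cite{CK}
extended this line of work from additive objectives to objectives with
diminishing returns. Their one-pass theorem rests on an intricate algorithm of
Zelke~\cite{Zelke} for maximum weight matching (MWM), whose analysis they import.
Later algorithms achieve better ratios, with a separate argument to control
their memory. Our aim is to prove the theorem, space bound included, with as
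little apparatus as possible.

Let $G=(V,E)$ be a simple graph on $n$ vertices, and write $X+e$ for
$X\cup\{e\}$. Throughout, $f:2^E\to\mathbb{R}_+$ is monotone, has
$f(\emptyset)=0$, and is \emph{submodular}:
\begin{equation}\label{eq:subm}
  f(X+e)-f(X)\le f(Y+e)-f(Y)
  \qquad\text{for } Y\subseteq X\subseteq E,\ e\in E\setminus X .
\end{equation}
The \emph{maximum submodular matching} (MSM) problem asks for a matching $\OPT$
of largest $f$-value. A matching $M$ is \emph{$\alpha$-approximate} if
$f(\OPT)\le\alpha f(M)$.

\subsection{Our Results}

Our first theorem implies the main theorem of Chakrabarti and
Kale~\cite[Theorem~1]{CK}, which has ratio $7.75$ and stores $O(n)$ edges.

\begin{theorem}\label{thm:onepass}
  A deterministic one-pass semi-streaming algorithm finds a $7.5$-approximate
  MSM while storing at most $n$ edges and $O(n)$ numbers.
\end{theorem}

Its complete proof is Lemma~\ref{lem:tele}, Lemma~\ref{lem:count}, and one line
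combining them. The first of these lemmas also yields the companion multi-pass
result~\cite[Theorem~2]{CK}, stated there with $O(\eps^{-3})$ passes.

\begin{theorem}\label{thm:multipass}
  For $0<\eps\le 1$, a deterministic semi-streaming algorithm finds a
  $(3+\eps)$-approximate MSM in $O(\eps^{-1}\log(2/\eps))$ passes. The edges it
  stores always form a matching.
\end{theorem}

The \emph{curvature} $\curv(f)$ is the least $\kappa\ge0$ such that
$f(X+e)-f(X)\ge(1-\kappa)f(\{e\})$ whenever $e\notin X$. The next bound appears
in~\cite[Theorem~4]{CK} with $5.585$ in place of $5$.

\begin{theorem}\label{thm:curv}
  If $\curv(f)<1$, the output of the algorithm of Theorem~\ref{thm:onepass} is
  also $5/(1-\curv(f))$-approximate.
\end{theorem}

We do not revisit the extensions to hypergraphs and matroids given in~\cite{CK}.

\subsection{Context}

The simplest earlier route we know to a ratio below $7.75$ is the
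$(3+2\sqrt2)$-approximation of Levin and Wajc~\cite{LW}, which builds on the
local-ratio MWM algorithm of Paz and Schwartzman~\cite{PS}. Levin and Wajc
analyze it through LP duality. Huang and Sellier~\cite{HS} give a direct
analysis, and Chekuri and Quanrud~\cite{CQ} a more general one. In this approach
an accepted edge has both a marginal value and a \emph{reduced} value, and a
slack parameter keeps the two comparable. Accepted edges stay on a stack, whose
size is bounded by $O(n\log W)$, where $W$ is the ratio between the largest and
smallest nonzero marginal values. A bound of $O(n)$ edges for arbitrary $f$ calls
for a further pruning step and an estimate of the resulting loss. Ghaffari and
Wajc~\cite{GW} supplied these for MWM.

Most of our ingredients come from this literature. Weighting an edge by its
marginal value on arrival, and the telescoping comparisons in
Lemma~\ref{lem:tele}, are due to Chakrabarti and Kale; see also Chekuri, Gupta,
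and Quanrud~\cite{CGQ}. Testing an edge against the weight of its neighbors goes
back to Feigenbaum et al.~\cite{FKMSZ} and McGregor~\cite{McG}, who count only
neighbors in the current matching. Retaining some displaced edges is Zelke's
idea. Keeping one number per vertex and finishing with a greedy scan in reverse
order are features of~\cite{PS,LW}, and keeping only the recent edges at each
vertex comes from~\cite{GW}. What we believe to be new is the combination of
\emph{unreduced} weights with a \emph{single} edge per vertex, and the double
count (Lemma~\ref{lem:count}) that analyzes it.

\subsection{Other Related Work}

Hajiaghayi, Monemizadeh, and Yang~\cite{HMY} recently obtained a randomized
one-pass $4.525$-approximation in $O(n\log^2 n)$ words, using continuous greedy
and two rounding stages. They also rule out ratios below $3$ for one-pass
semi-streaming algorithms. With several passes, Huang, Thiery, and
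Ward~\cite{HTW} reach $3+\eps$ in $O(1/\eps)$ passes, under constraints more
general than matchings. We do not improve on these bounds.

\subsection{Significance of the Simplification}

Compared with the stack-based proofs, ours has one weight per edge rather than
two, has no parameter to tune, and needs no space analysis. A single inequality,
that an accepted edge outweighs its earlier accepted neighbors, pays both for
the edges evicted from memory and for those skipped by the final scan. Dropping
reduced values does not itself cost anything in the ratio:
Section~\ref{sec:more} shows that with a constant number of edges per vertex the
same method comes arbitrarily close to $3+2\sqrt2$.

\section{Preliminaries}\label{sec:prelim}

We work in the model of~\cite{CK}. Each pass presents every edge once, in
arbitrary order, and $f$ is available through a value oracle. Our queries involve
only stored edges and the edge being read. The numbers we store are sums of at
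most $n$ differences of oracle answers, apart from loop counters and the
parameter of Section~\ref{sec:multipass}. So if an oracle answer fits in
$O(\log n)$ bits, our algorithms use $O(n\log n)$ bits. The bounds on the number
of stored edges hold whatever the values of $f$.

\subsection{Weights Versus Values}

In both algorithms a pass maintains a set $S$ of \emph{stored} edges, initially
empty. An arriving edge $e$ receives the weight
\[
  w(e):=f(S+e)-f(S)\ge 0 ,
\]
and is then either \emph{rejected} or \emph{accepted} into $S$. Stored edges may
be \emph{evicted}, after which they do not return. Put $w(X):=\sum_{e\in X}w(e)$.
Let $A$ be the set of all edges accepted during the pass. For any edge $e$, let
\[
  P(e):=\{a\in A:\ a \text{ arrives before } e
        \text{ and shares a vertex with } e\}.
\]

\begin{lemma}\label{lem:tele}
  (a) If all edges of $X$ are stored at the end of the pass, then
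  $w(X)\le f(X)$.

  (b) If $c\ge0$ and every rejected edge $e$ has $w(e)\le c\,w(P(e))$, then
  $f(\OPT)\le(1+2c)\,w(A)$.
\end{lemma}

\begin{proof}
  Let $S_e$ be the stored set when $e$ arrives, and let $X_e$ be the part of a
  set $X$ that arrives before $e$. Then
  $f(X)=\sum_{e\in X}\bigl(f(X_e+e)-f(X_e)\bigr)$.

  In (a) we have $X_e\subseteq S_e$, so by~\eqref{eq:subm} the term for $e$ is at
  least $w(e)$.

  For (b), take $X=A\cup\OPT$. Now $X_e\supseteq S_e$, so the term for $e$ is at
  most $w(e)$. Hence
  \[
    f(\OPT)\le f(X)\le w(A)+c\sum_{e\in\OPT\setminus A}w(P(e))\le(1+2c)\,w(A),
  \]
  because an edge of $A$ meets at most two edges of the matching $\OPT$.
\end{proof}

It remains to make $w(A)$ comparable to the weight of a stored matching.
Section~\ref{sec:onepass} does this in one pass, and
Section~\ref{sec:multipass} does it in several.

\section{A One-Pass Solution via Last Edges}\label{sec:onepass}

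In Algorithm~\ref{alg:onepass}, each vertex $v$ keeps its \emph{load} $\ell(v)$,
the total weight of all edges ever accepted at $v$, and the latest such edge,
$\last(v)$. The stored set is
$S=\{\last(v):v\in V,\ \last(v)\text{ is defined}\}$, listed in order of arrival.
Thus $|S|\le n$, and an edge is evicted once it has been overwritten at both
endpoints.

\begin{algorithm}[ht]
  \caption{One-Pass Algorithm for MSM}\label{alg:onepass}
  \begin{algorithmic}[1]
    \State $\ell(v)\gets0$ and $\last(v)\gets$ undefined, for all $v\in V$
    \For{each edge $e=uv$ of the stream}
      \State $w(e)\gets f(S+e)-f(S)$
      \If{$w(e)>\ell(u)+\ell(v)$} \Comment{accept $e$}
        \State add $w(e)$ to $\ell(u)$ and to $\ell(v)$
        \State $\last(u)\gets e$,\ \ $\last(v)\gets e$
      \EndIf
    \EndFor
    \State $M\gets\emptyset$
    \For{each $e\in S$, from latest to earliest}
      \If{$M+e$ is a matching} $M\gets M+e$ \EndIf
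    \EndFor
    \State \Return $M$
  \end{algorithmic}
\end{algorithm}

Since $G$ is simple, $\ell(u)+\ell(v)=w(P(e))$ when $e=uv$ arrives. Therefore
\begin{equation}\label{eq:rule}
  e\in A \iff w(e)>w(P(e)).
\end{equation}
From now on $S$ denotes the final stored set.

\begin{lemma}\label{lem:count}
  The output $M$ of Algorithm~\ref{alg:onepass} satisfies
  $w(A)\le\frac52\,w(M)$.
\end{lemma}

\begin{proof}
  Split $A$ into $M$, the skipped edges $R:=S\setminus M$, and the evicted edges
  $D:=A\setminus S$.

  An edge of $R$ was skipped because it meets an edge $e\in M$ that arrived
  later, so it lies in $P(e)$. By~\eqref{eq:rule},
  \[
    w(R)\le\sum_{e\in M}w(P(e))\le w(M).
  \]
  An edge $uv\in D$ lies in both $P(\last(u))$ and $P(\last(v))$. These two last
  edges are distinct, since no edge other than $uv$ contains both $u$ and $v$.
  So the sets $P(e)$ with $e\in S$ cover $D$ at least twice and $R$ at least
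  once. By~\eqref{eq:rule} again,
  \[
    2w(D)+w(R)\le\sum_{e\in S}w(P(e))\le w(S)=w(M)+w(R).
  \]
  Thus $w(D)\le\frac12w(M)$, and $w(A)=w(M)+w(R)+w(D)\le\frac52w(M)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:onepass}}]
  By~\eqref{eq:rule}, Lemma~\ref{lem:tele}(b) applies with $c=1$. Following it
  with Lemma~\ref{lem:count} and Lemma~\ref{lem:tele}(a) gives
  \[
    f(\OPT)\le3\,w(A)\le7.5\,w(M)\le7.5\,f(M). \qedhere
  \]
\end{proof}

\subsection{Dependence on Curvature}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:curv}}]
  The final loads satisfy $w(uv)\le\ell(u)+\ell(v)$ for every edge $uv$. For a
  rejected edge this held on arrival and loads never decrease. An accepted edge
  contributes its own weight to both loads. Hence
  $w(\OPT)\le\sum_v\ell(v)=2w(A)$. Using submodularity, the definition of
  curvature, and Lemmas~\ref{lem:count} and~\ref{lem:tele}(a),
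  \[
    (1-\curv(f))\,f(\OPT)\le(1-\curv(f))\sum_{e\in\OPT}f(\{e\})
    \le w(\OPT)\le2w(A)\le5f(M). \qedhere
  \]
\end{proof}

\subsection{More Edges per Vertex}\label{sec:more}

The following variant is not needed for our theorems. Fix $c>0$ and an integer
$k\ge1$. Accept $e=uv$ if $w(e)>c\,(\ell(u)+\ell(v))$, and let each vertex
remember its last $k$ accepted edges, so that $|S|\le kn$. The first step of
Lemma~\ref{lem:count} now gives $w(S)\le(1+1/c)\,w(M)$. Each acceptance at $v$
multiplies $\ell(v)$ by at least $1+c$, so the edges that $v$ has forgotten weigh
at most $(1+c)^{-k}\ell(v)$ in total. An evicted edge is forgotten at both ends,
so summing over $v$ gives $w(A\setminus S)\le(1+c)^{-k}w(A)$; this is the pruning
estimate of~\cite{GW}, applied to loads. By Lemma~\ref{lem:tele}, the
approximation ratio is at most
\[
  \frac{(1+2c)(1+1/c)}{1-(1+c)^{-k}} .
\]
For $c=1/\sqrt2$ and a suitable $k=O(\log(2/\eps))$, this is at most
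$3+2\sqrt2+\eps$.

\section{A Multi-Pass Solution}\label{sec:multipass}

Algorithm~\ref{alg:multipass} is the swapping procedure of~\cite{CK}, itself
adapted from~\cite{McG}, run for a fixed number $t$ of passes. We let an evicted
edge compete again when it next appears in the stream, so the matching from the
previous pass need not be remembered.

\begin{algorithm}[ht]
  \caption{Multi-Pass Algorithm for MSM, with Parameters $\gamma>0$ and $t$}
  \label{alg:multipass}
  \begin{algorithmic}[1]
    \State $M\gets\emptyset$
    \For{$i=1,\dots,t$}
      \State list $M$ as $e_1,\dots,e_s$ and set
        $w(e_j)\gets f(\{e_1,\dots,e_j\})-f(\{e_1,\dots,e_{j-1}\})$ for all $j$
        \label{line:reweight}
      \For{each edge $e$ of the stream}
        \State $x\gets f(M+e)-f(M)$,\ \
          $J\gets\{a\in M: a\text{ shares a vertex with }e\}$
        \If{$x>(1+\gamma)\,w(J)$}
          $M\gets(M\setminus J)+e$,\ \ $w(e)\gets x$
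        \EndIf
      \EndFor
    \EndFor
    \State \Return $M$
  \end{algorithmic}
\end{algorithm}

\subsection{Analysis}

Let $M_i$ be the matching after pass $i$, with $M_0=\emptyset$. Following
\cite{CK}, view Line~\ref{line:reweight} as presenting and accepting the edges of
$M_{i-1}$ ahead of the stream. An edge may then occur twice. We treat its two
occurrences as parallel edges and evaluate $f$ on the underlying edge set, which
preserves monotonicity and submodularity. The proof of Lemma~\ref{lem:tele} did
not use simplicity of the graph, so the lemma applies to each pass, with $S=M$.

The next lemma is a coarser form of the per-pass inequality of Huang, Thiery,
and Ward~\cite{HTW}. In this form it needs no charging scheme.

\begin{lemma}\label{lem:progress}
  Let $T:=f(\OPT)/(3+2\gamma)$. For each $i\in\{1,\dots,t\}$,
  \[
    T-f(M_i)\le\frac{T-f(M_{i-1})}{1+\gamma}.
  \]
\end{lemma}

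\begin{proof}
  Let $w$ and $A$ refer to pass $i$. A rejected edge $e$ has
  $w(e)\le(1+\gamma)w(J)$ with $J\subseteq P(e)$, so $T\le w(A)$ by
  Lemma~\ref{lem:tele}(b). After Line~\ref{line:reweight} we have
  $w(M)=f(M_{i-1})$, and each swap raises $w(M)$ by at least $\gamma$ times the
  weight it evicts. Hence $\gamma\,w(A\setminus M_i)\le w(M_i)-f(M_{i-1})$.
  With Lemma~\ref{lem:tele}(a), this gives
  \[
    \gamma T\le\gamma\,w(A)\le(1+\gamma)\,w(M_i)-f(M_{i-1})
    \le(1+\gamma)f(M_i)-f(M_{i-1}),
  \]
  which rearranges to the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:multipass}}]
  Take $\gamma=\eps/7$ and
  $t=\lceil\log_{1+\gamma}(1+1/\gamma)\rceil=O(\eps^{-1}\log(2/\eps))$.
  Lemma~\ref{lem:progress} gives
  $T-f(M_t)\le(1+\gamma)^{-t}\,T\le\gamma T/(1+\gamma)$, that is,
  $T\le(1+\gamma)f(M_t)$. Therefore
  \[
    f(\OPT)\le(3+2\gamma)(1+\gamma)f(M_t)\le(3+7\gamma)f(M_t)=(3+\eps)f(M_t).
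  \]
  The only edges stored are those of the matching $M$.
\end{proof}

\end{document}
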